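# Stokes flow along and through a stent: first order error estimates without corner correctors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a pressure driven Stokes flow in an artery separated from a collateral branch by a row of wires of size and period $\varepsilon$. Milišić's theorem states that a first order macroscopic expansion approximates the velocity in $L^2$ and the pressure in $H^{-1}$ up to $O(\varepsilon^s)$, for every $s<3/2$. We give a short proof, with the rate $\varepsilon^{3/2}|\log\varepsilon|^{1/2}$ and a stronger norm for the pressure. One explicit cut-off replaces all the corner, lateral and second order correctors. The argument also covers an aneurysmal sac. It applies to wires of any Lipschitz shape, and shows that asymmetric wires can contribute coupling terms which the original statement sets to zero.

**AMS subject classifications.** 76D07, 35B27, 76M50

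**Key words.** stent, sieve, Stokes equations, boundary layers, very weak solutions, error estimates

## 1. Introduction

A wired stent should shield an aneurysm from the main stream while still letting blood into the side branches. Milišić [13] modelled such a device by a periodic row of obstacles in a two-dimensional Stokes flow driven by pressure differences. He obtained an expansion $u_0+\varepsilon u_1$ whose second term gives the flow-rate through the stent. His main theorem [13, §3.1] bounds the error of this expansion. Our purpose is to prove it simply.

Flow through a sieve was studied by Conca [4] and Allaire [1] with a prescribed inflow. The analysis in [13] is closer to the theory of wall laws of Jäger and Mikelić [8]. One adds periodic boundary layers to the limit flow, proves an energy estimate, and gains half a power of $\varepsilon$ through very weak solutions. We keep this scheme and the cell problems of [13].

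The main difficulty lies at the two ends of the stent, where the periodic layers violate the lateral boundary conditions. Following the scalar case [3, 12], this is repaired in [13] by half-plane Stokes problems with mixed boundary conditions, solved in weighted Sobolev spaces. That proof also uses a macroscopic lateral corrector, second order cell and macroscopic correctors, and a regularized version of $u_1$. Three observations allow us to omit all of these.

- The divergence has a right inverse on the perforated domain which is bounded *uniformly* in $\varepsilon$, because each side of the stent has its own outlet. The bound used in [13] is $\varepsilon^{-1/2}$. With a uniform bound, the approximation need not be divergence free.
- The ends of the stent are points, so the boundary layers can be cut off there at a logarithmic cost in energy. Our cut-off also makes the approximation vanish exactly on the wires.
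- The residual is concentrated near the stent. One estimate of it, with an exponential weight, serves for both the energy step and the duality step. The term $u_1$ enters only at the end, through its definition.

Several ingredients have precedents. Truncating a corrector near the boundary and recovering accuracy by duality are familiar in periodic homogenization [2, 7]. A cut-off of logarithmic energy appears in [13], after [8], where it serves to regularize the macroscopic correctors. Correcting the divergence cell by cell goes back to Tartar [17]. Inverting it separately on the two sides of an interface is done for a homogenized model in [10]. For a sieve with Dirichlet conditions on the whole boundary, no uniform inverse exists [16].

One point in the statement needs care. In [13], three constants of the cell problems, called $\lambda^+,\lambda^-,\kappa$ below, are asserted to vanish. They do for mirror symmetric wires, but not for all wires. We therefore keep them in the boundary data of $u_1$. When they vanish, our expansion is exactly that of [13] (Remark 3.3). Couplings of this kind are known from other membrane models [5, 10, 18].

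Sections 2 and 3 contain the setting and the results. Section 4 collects the tools and Section 5 gives the proofs. Appendix A treats the cell problems. Appendix B, which the proofs do not use, produces a wire with $\lambda^-\neq0$.

## 2. Geometry and problem settings

### 2.1. Geometry

The geometry is that of [13]. Let $\mathcal J=]0,1[^2$. The obstacle $\mathcal J_s\subset\mathcal J$ is the closure of a nonempty Lipschitz open set, and the fluid part $\mathcal J_f=\mathcal J\setminus\mathcal J_s$ is connected. We set $\delta=\operatorname{dist}(\mathcal J_s,\partial\mathcal J)>0$ and take $1/\varepsilon\geq2$ to be an integer.

(i) *Macroscopic domains.* We set
$$\Omega_1=]0,1[^2,\qquad \Omega_2=]0,1[\times]-1,0[,\qquad \Gamma_0=]0,1[\times\{0\},$$
$$\Omega_*=\Omega_1\cup\Omega_2,\qquad \Omega=\Omega_*\cup\Gamma_0,\qquad \Omega_1'=]0,1[\times]\varepsilon,1[ .$$
The *cells* are the squares $\varepsilon(\mathcal J+ne_1)$, $0\le n<1/\varepsilon$. The union of their solid parts is $S_\varepsilon$, the union of their fluid parts is $L_\varepsilon$, and $\Omega_\varepsilon=\Omega\setminus S_\varepsilon$. The inlet and the outlets are
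$$\Gamma_{\rm in}=\{0\}\times]0,1[,\qquad \Gamma_{{\rm out},1}=\{1\}\times]0,1[,\qquad \Gamma_{{\rm out},2}=]0,1[\times\{-1\}.$$
Their union is $\Gamma_N$, and the wall is $\Gamma_W=\partial\Omega\setminus\Gamma_N$.

(ii) *Microscopic domain.* With $\mathbb T=\mathbb R/\mathbb Z$, we set $Z=(\mathbb T\times\mathbb R)\setminus\mathcal J_s$ and $\Sigma=\mathbb T\times\{0\}$. For $f$ defined on $\mathbb T\times\mathbb R$ we write $f^\varepsilon(x)=f(x/\varepsilon)$.

### 2.2. Notations and definitions

The symbol $\|\cdot\|$ denotes the norm of $L^2(\Omega_*)$. Derivatives are taken separately in $\Omega_1$ and $\Omega_2$, and $[f]=f(\cdot,0^+)-f(\cdot,0^-)$ is the jump across $\Gamma_0$. The constants $k$ depend only on $\mathcal J_s$ and on the prescribed pressures. We set $\ell=|\log\varepsilon|^{1/2}$ and
$$\sigma_{u,p}=\nabla u-p\,{\rm Id},\qquad \mathcal A(u,p;v)=\int_{\Omega_*}\sigma_{u,p}:\nabla v .$$
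With $\tau$ the tangent vector, the velocity spaces are
$$V=\{v\in H^1(\Omega)^2:\ v=0\text{ on }\Gamma_W,\ v\cdot\tau=0\text{ on }\Gamma_N\},$$
$$V_\varepsilon=\{v\in V:\ v=0\text{ on }S_\varepsilon\},\qquad V_0=\{v\in V:\ v=0\text{ on }\Gamma_0\}.$$
They are normed by $\|\nabla v\|$. We use three explicit functions.

(i) The weight is $\rho(x)=e^{-|x_2|/\varepsilon}$.

(ii) The cut-off around the wires is $\theta(x)=\big(1-\operatorname{dist}(x,S_\varepsilon)/(\delta\varepsilon)\big)_+$. It equals $1$ on $S_\varepsilon$, vanishes outside the open cells, and satisfies $|\nabla\theta|\le k/\varepsilon$.

(iii) With $d=\min(x_1,1-x_1)$, the cut-off at the outer boundary is
$$\zeta(x)=(1-|x_2|)\,\min\Big\{1,\ \frac{d}{\delta\max(\varepsilon,|x_2|)}\Big\}.$$
It is Lipschitz, and
$$\zeta=0\ \text{ on }\partial\Omega,\qquad \zeta=1-x_2\ \text{ on }S_\varepsilon,\qquad \|1-\zeta\|_{L^2(\Gamma_0)}\le k\varepsilon^{1/2}. \tag{2.1}$$
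Its second factor varies only where $d\le\delta\max(\varepsilon,|x_2|)$. Hence
$$|\zeta|+|\nabla\zeta|\le \frac{k}{\varepsilon+d+|x_2|}. \tag{2.2}$$

## 3. Main results

### 3.1. The case of a collateral artery

Given three constant pressures, we consider
$$\begin{cases}-\Delta u_\varepsilon+\nabla p_\varepsilon=0,\quad \operatorname{div}u_\varepsilon=0&\text{in }\Omega_\varepsilon,\\ u_\varepsilon=0&\text{on }\Gamma_W\cup\partial S_\varepsilon,\\ u_\varepsilon\cdot\tau=0&\text{on }\Gamma_N,\\ p_\varepsilon=p_{\rm in},\ p_{{\rm out},1},\ p_{{\rm out},2}&\text{on }\Gamma_{\rm in},\ \Gamma_{{\rm out},1},\ \Gamma_{{\rm out},2}.\end{cases}\tag{3.1}$$
Set $a=(p_{\rm in}-p_{{\rm out},1})/2$. The zero order flow is
$$(u_0,p_0)=\big(ax_2(1-x_2)e_1,\ p_{\rm in}-2ax_1\big)\ \text{ in }\Omega_1,\qquad (u_0,p_0)=(0,p_{{\rm out},2})\ \text{ in }\Omega_2 .$$
The pressure $p_0$ takes the prescribed values on $\Gamma_N$. Thus a weak solution of (3.1) is a pair $(u_\varepsilon,p_\varepsilon)\in V_\varepsilon\times L^2(\Omega_\varepsilon)$ such that
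$$\operatorname{div}u_\varepsilon=0,\qquad \mathcal A(u_\varepsilon,p_\varepsilon;v)=-\int_{\Gamma_N}p_0\,v\cdot n\quad\forall v\in V_\varepsilon. \tag{3.2}$$
Inside the wires we set $u_\varepsilon=0$ and $p_\varepsilon=p_0$.

The cell problems of [13] are instances of
$$\begin{cases}-\Delta W+\nabla\Pi=\mu\,\delta_\Sigma e_1,\quad\operatorname{div}W=0&\text{in }Z,\\ W=-\alpha y_2e_1&\text{on }\mathcal J_s,\\ W\cdot e_2\to-\gamma&\text{as }|y_2|\to\infty.\end{cases}\tag{3.3}$$

**Proposition 3.1.** *Problem (3.3) has a solution with $\nabla W\in L^2(Z)$ and $\Pi\in L^2_{\rm loc}(\overline Z)$, unique up to a constant in $\Pi$. There are constants $W^\pm,\Pi^\pm$ with the following property. Set $\widetilde W=W-W^\pm$ and $\widetilde\Pi=\Pi-\Pi^\pm$ for $\pm y_2>0$, with $\widetilde\Pi=0$ in $\mathcal J_s$. Then*
$$e^{|y_2|}\big(|\widetilde W|+|\nabla W|+|\widetilde\Pi|\big)\in L^2(\mathbb T\times\mathbb R). \tag{3.4}$$
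*If $\alpha=\mu=0$, then $\int_Z|\nabla W|^2=\gamma(\Pi^+-\Pi^-)$.*

The proof is in Appendix A. The choices $(\alpha,\mu,\gamma)=(1,0,0)$, $(0,1,0)$, $(0,0,1)$ give the correctors $(\beta,\pi)$, $(\Upsilon,\varpi)$, $(\chi,\eta)$ of [13]. We need only
$$(W_1,\Pi_1)=(\beta+\Upsilon,\ \pi+\varpi),\qquad (W_2,\Pi_2)=(\chi,\eta).$$
We write their limits as
$$W_1^\pm=b^\pm e_1,\qquad W_2^\pm=\lambda^\pm e_1-e_2,\qquad \kappa=\Pi_1^+-\Pi_1^-,\qquad R=\Pi_2^+-\Pi_2^-.$$
Note that $R=\int_Z|\nabla\chi|^2>0$. Define the affine functions of $x_1$
$$c=\frac{[p_0]-a\kappa}{R},\qquad g^\pm=aW_1^\pm+cW_2^\pm=(ab^\pm+c\lambda^\pm)e_1-c\,e_2 .$$
The first order corrector solves
$$\begin{cases}-\Delta u_1+\nabla p_1=0,\quad\operatorname{div}u_1=0&\text{in }\Omega_*,\\ u_1=0&\text{on }\Gamma_W,\\ u_1\cdot\tau=0,\quad p_1=0&\text{on }\Gamma_N,\\ u_1(\cdot,0^\pm)=g^\pm&\text{on }\Gamma_0.\end{cases}\tag{3.5}$$
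As in [13], this problem is understood in the very weak sense, recalled in §4.2.

**Theorem 3.2.** *Problem (3.1) has a unique weak solution. Problem (3.5) has a unique very weak solution $(u_1,p_1)\in L^2(\Omega_*)^2\times H^{-1}(\Omega_*)$. They satisfy*
$$\|u_\varepsilon-u_0-\varepsilon u_1\|_{L^2(\Omega_1\cup\Omega_2)}+\|p_\varepsilon-p_0-\varepsilon p_1\|_{H^{-1}(\Omega_1\cup\Omega_2)}\le k\,\varepsilon^{3/2}|\log\varepsilon|^{1/2}.$$

In [13] the pressure is measured in $H^{-1}(\Omega_1'\cup L_\varepsilon\cup\Omega_2)$. Extension by zero embeds $H^1_0(\Omega_1'\cup L_\varepsilon\cup\Omega_2)$ isometrically in $H^1_0(\Omega_*)$. So Theorem 3.2 gives the bound $k_s\varepsilon^s$ in the norms of [13], for every $s<3/2$.

**Remark 3.3.** With the values $\lambda^\pm=\kappa=0$ stated in [13, §5.1.4], we have $g^\pm=ab^\pm e_1-([p_0]/R)\,e_2$, and (3.5) is exactly the first order problem of [13]. These values are correct when the row of obstacles is symmetric about a vertical line, as for a disk. Indeed, by uniqueness, $\chi\cdot e_1$ is then odd about that line, and so are $\pi$ and $\varpi$ up to constants.

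For any obstacle, at most one pair $(u_1,p_1)$ independent of $\varepsilon$ can give an error $o(\varepsilon)$. Theorem 3.2 therefore contains the theorem of [13] in every case where the latter holds as printed, and corrects it in the other cases. Appendix B shows that these other cases occur.

### 3.2. The case of an aneurysm

To close the branch, move $\Gamma_{{\rm out},2}$ from $\Gamma_N$ to $\Gamma_W$ in all the definitions. In $p_0$, replace $p_{{\rm out},2}$ by the constant
$$p_0^-=\tfrac12(p_{\rm in}+p_{{\rm out},1})-a\kappa,$$
so that $\int_{\Gamma_0}c=0$. As in [13, §5.2], $p_1$ is now defined up to a constant in $\Omega_2$.

**Theorem 3.4.** *Theorem 3.2 holds for the aneurysm, with $p_1$ and the pressure error taken modulo constants on $\Omega_2$.*

## 4. Technical preliminaries

We use two classical results on the Dirichlet problem in a fixed domain.

**(B)** (Bogovskiĭ; see [6, Theorem III.3.1].) Let $D$ be a bounded connected Lipschitz domain. Every $G\in L^2(D)$ of zero mean is the divergence of some $v\in H_0^1(D)^2$ with $\|\nabla v\|_{L^2}\le C_D\|G\|_{L^2}$. The constant is invariant under translations and dilations of $D$.

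**(KO)** (Kellogg and Osborn [9].) Let $D$ be a convex polygon. Suppose that $(w,q)\in H^1_0(D)^2\times L^2(D)$ satisfies $-\Delta w+\nabla q=F\in L^2(D)^2$ and $\operatorname{div}w=G\in H_0^1(D)$. Then
$$\|w\|_{H^2}+\|\nabla q\|_{L^2}\le C_D\big(\|F\|_{L^2}+\|G\|_{H^1}\big).$$
(The hypothesis in [9] is that $G\in H^1$ and that $G$ divided by the distance to the vertices lies in $L^2$. For $G\in H^1_0$ this follows from Hardy's inequality.)

### 4.1. Weak solutions for sieve problems

**Lemma 4.1.**

(a) *For $f\in H^1(\Omega_*)$ we have $\|\rho f\|\le k\varepsilon^{1/2}\|f\|_{H^1(\Omega_*)}$.*

(b) *If $f\in H^1(\Omega)$ vanishes on $S_\varepsilon$ or on $\Gamma_0$, then $\varepsilon^{1/2}\|f\|_{L^2(\Gamma_0)}+\|\rho f\|\le k\varepsilon\|\rho\nabla f\|$.*

(c) *For $w\in V_0$ we have $(1-\theta)w\in V_\varepsilon$ and $\|\nabla(\theta w)\|\le k\|\rho\nabla w\|$.*

*Proof.* On a vertical segment of $\Omega_1$, integration by parts and Young's inequality give
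$$\frac2\varepsilon\int_0^1\rho^2f^2\le f(0)^2+2\int_0^1\rho^2|f\,\partial_2f|\le f(0)^2+\frac1\varepsilon\int_0^1\rho^2f^2+\varepsilon\int_0^1\rho^2|\partial_2f|^2 .$$
The same holds in $\Omega_2$. Therefore
$$\|\rho f\|^2\le\varepsilon\sum_\pm\|f(\cdot,0^\pm)\|^2_{L^2(\Gamma_0)}+\varepsilon^2\|\rho\nabla f\|^2 .$$
This gives (a), by the trace theorem, and (b) when $f=0$ on $\Gamma_0$.

If $f=0$ on $S_\varepsilon$, rescale the trace and Poincaré inequalities for functions on $\mathcal J$ vanishing on $\mathcal J_s$, and sum over the cells. Since $\rho\ge1/e$ in the cells, we get $\|f\|^2_{L^2(\Gamma_0)}\le k\varepsilon\|\rho\nabla f\|^2$, and (b) follows.

Finally $|\nabla(\theta w)|\le k\rho\,(|\nabla w|+|w|/\varepsilon)$, so (c) follows from (b). ∎

From now on, functions in $L^2(\Omega_\varepsilon)$ other than $p_\varepsilon$ are extended by zero.

**Lemma 4.2.** *Every $G\in L^2(\Omega_\varepsilon)$ is the divergence of some $v\in V_\varepsilon$ with $\|\nabla v\|\le k\|G\|$.*

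*Proof.* Each square $\Omega_1,\Omega_2$ has a side in $\Gamma_N$. In each square, fix a smooth field of unit flux, normal to that side and supported near its midpoint. Multiples of these two fields remove the mean of the data in each square. Hence, by (B), every $G\in L^2(\Omega)$ can be written as
$$G=\operatorname{div}w,\qquad w\in V_0,\qquad\|\nabla w\|\le k\|G\|. \tag{4.1}$$
Suppose now that $G=0$ on $S_\varepsilon$. The function $\operatorname{div}(\theta w)$ vanishes outside the cells. It equals $G=0$ on $S_\varepsilon$, and it has zero mean on each cell. Applying (B) in the fluid part of each cell gives $z\in V_\varepsilon$ with
$$\operatorname{div}z=\operatorname{div}(\theta w),\qquad\|\nabla z\|\le k\|\nabla(\theta w)\|.$$
Take $v=(1-\theta)w+z$ and use Lemma 4.1(c). ∎

**Proposition 4.3.** *Problem (3.2) has a unique solution. Moreover, if $(u,p)\in V_\varepsilon\times L^2(\Omega_\varepsilon)$ satisfies $|\mathcal A(u,p;v)|\le N\|\nabla v\|$ for all $v\in V_\varepsilon$, then*
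$$\|\nabla u\|+\|p\|\le k\,(N+\|\operatorname{div}u\|).$$

*Proof.* The Lax–Milgram theorem on divergence free fields gives $u_\varepsilon$. The surjectivity in Lemma 4.2 then gives a unique $p_\varepsilon$.

For the estimate, test with the field of divergence $p$ given by Lemma 4.2. This yields $\|p\|\le k(N+\|\nabla u\|)$. Testing with $u$ yields $\|\nabla u\|^2\le N\|\nabla u\|+\|p\|\,\|\operatorname{div}u\|$. Young's inequality concludes. ∎

### 4.2. Very weak solutions

**Lemma 4.4.** *For $(F,G)\in L^2(\Omega_*)^2\times H_0^1(\Omega_*)$ there is a unique $(w,q)\in V_0\times L^2(\Omega)$ such that*
$$\operatorname{div}w=G,\qquad\mathcal A(w,q;v)=\int_\Omega F\cdot v\quad\forall v\in V_0. \tag{4.2}$$
*It satisfies $\|w\|_{H^2(\Omega_*)}+\|q\|_{H^1(\Omega_*)}\le k\,(\|F\|+\|\nabla G\|)$.*

*Proof.* Existence, uniqueness and the bound in $H^1\times L^2$ follow from (4.1) and Lax–Milgram.

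Reflect each square across its sides lying in $\Gamma_N$. Extend the normal components of $w$ and $F$ evenly. Extend their tangential components, as well as $q$ and $G$, oddly. The extension of $w$ is in $H^1$ because $w\cdot\tau=0$ on $\Gamma_N$, and that of $G$ is in $H_0^1$. A test field on the enlarged rectangle, folded back with the same parities, becomes an element of $V_0$. So the Stokes equations hold in the enlarged rectangle.

For $\Omega_2$ this rectangle is $]0,1[\times]-2,0[$. The field $w$ vanishes on its boundary, and (KO) applies.

For $\Omega_1$ it is $]-1,2[\times]0,1[$. Take $\psi(x_1)\in C_c^\infty(]-1,2[)$ equal to $1$ on $[0,1]$. Then (KO) applies to $(\psi w,\psi q)$, whose data are
$$\psi F-2\psi'\partial_1w-\psi''w+\psi'q\,e_1\in L^2,\qquad \psi G+\psi'\,w\cdot e_1\in H^1_0. \qquad ∎$$

By (4.2), $\sigma_{w,q}n\cdot n=0$ on $\Gamma_N$. Let $E\in H^1(\Omega_*)^2$ vanish on $\Gamma_W$ and satisfy $E\cdot\tau=0$ on $\Gamma_N$, and let $r\in L^2(\Omega)$. Green's formula in each square gives
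$$\int_\Omega (F\cdot E-rG)=\mathcal A(E,r;w)-\int_{\Omega_*}q\operatorname{div}E+\int_{\Gamma_0}[\sigma_{w,q}e_2\cdot E]. \tag{4.3}$$
Accordingly, as in [4, 11, 13], the *very weak solution* of (3.5) is the pair $(u_1,p_1)$ such that, for all $(F,G)$ as in Lemma 4.4,
$$\int_\Omega F\cdot u_1-\langle p_1,G\rangle=\int_{\Gamma_0}[\sigma_{w,q}e_2\cdot g]. \tag{4.4}$$
By Lemma 4.4 and the trace theorem, the right side is a bounded linear functional of $(F,G)$. So (4.4) defines a unique element of $L^2(\Omega_*)^2\times H^{-1}(\Omega_*)$.

## 5. Proof of the main results

### 5.1. The case of a collateral artery

Existence and uniqueness were obtained in Section 4. It remains to prove the error estimate.

#### 5.1.1. The zero order term

The pair $(u_0,p_0)$ solves the Stokes equations in each square, and its traction jumps across $\Gamma_0$ by
$$j:=[\sigma_{u_0,p_0}e_2]=ae_1-[p_0]e_2 .$$
Integrating by parts and subtracting from (3.2), we obtain
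$$\mathcal A(u_\varepsilon-u_0,\,p_\varepsilon-p_0;\,v)=\int_{\Gamma_0}j\cdot v\qquad\forall v\in V_\varepsilon. \tag{5.1}$$

#### 5.1.2. The first order approximation

Set $T_i=\nabla W_i-\widetilde\Pi_i\,{\rm Id}$ for $i=1,2$. Subtracting the limits $\Pi_i^\pm$ creates a normal force on $\Sigma$, and (3.3) becomes
$$-\operatorname{div}T_i=\delta_\Sigma\, j_i\ \text{ in }Z,\qquad j_1=e_1-\kappa e_2,\qquad j_2=-Re_2 .$$
After rescaling, this reads
$$\int_\Omega T_i^\varepsilon:\nabla v=\int_{\Gamma_0}j_i\cdot v\qquad\forall v\in H_0^1(\Omega_\varepsilon)^2. \tag{5.2}$$
The definition of $c$ says precisely that $aj_1+cj_2=j$.

With the amplitudes $\phi_1=a\zeta$ and $\phi_2=c\,\zeta$, we define the boundary layer and its tail by
$$u_b=\varepsilon\sum_i\phi_i\widetilde W_i^\varepsilon,\qquad p_b=\sum_i\phi_i\widetilde\Pi_i^\varepsilon,\qquad h=\varepsilon\zeta g^\pm\ \text{ for }\pm x_2>0 .$$
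The errors are
$$E=u_\varepsilon-u_0-u_b,\qquad r=p_\varepsilon-p_0-p_b,\qquad \hat u=E-h=u_\varepsilon-u_0-\varepsilon\sum_i\phi_iW_i^\varepsilon .$$
The last expression shows that $\hat u$ has no jump across $\Gamma_0$. By (2.1), the sum $\varepsilon\sum_i\phi_iW_i^\varepsilon$ vanishes on $\partial\Omega$, and on $S_\varepsilon$ it equals $-a(1-x_2)x_2e_1=-u_0$. Thus
$$\hat u\in V_\varepsilon,\qquad r=0\ \text{ on }S_\varepsilon .$$

**Lemma 5.1.** *We have*
$$\|\nabla h\|\le k\varepsilon\ell,\qquad \|u_b\|+\varepsilon\|\rho^{-1}p_b\|\le k\varepsilon^{3/2},\qquad\big\|\rho^{-1}\big(|\widetilde W_i^\varepsilon|+|T_i^\varepsilon|\big)\nabla\phi_i\big\|\le k .$$

*Proof.* By (2.2), $|\nabla h|/\varepsilon$ and $|\nabla\phi_i|$ are at most $k/(\varepsilon+d+|x_2|)$. The square of this function has integral at most $k\ell^2$, which gives the first bound.

Let $f$ be the function in (3.4) for $(W_i,\Pi_i)$. Then
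$$\rho^{-1}\big(|\widetilde W_i^\varepsilon|+|T_i^\varepsilon|+|\widetilde\Pi_i^\varepsilon|\big)\le kf^\varepsilon .$$
Cut $\Omega$ into $1/\varepsilon$ vertical strips of width $\varepsilon$. The integral of $|f^\varepsilon|^2$ over each strip is at most $k\varepsilon^2$. Hence $\|f^\varepsilon\|^2\le k\varepsilon$, which gives the second bound.

On the $n$-th strip counted from the nearer lateral side, $|\nabla\phi_i|\le k/(n\varepsilon)$. Hence $\|f^\varepsilon\nabla\phi_i\|^2\le k\sum_{n\geq1}n^{-2}$, which gives the third bound. ∎

#### 5.1.3. A priori estimates

**Proposition 5.2.** *For all $v\in V_\varepsilon$,*
$$|\mathcal A(E,r;v)|\le k\varepsilon\|\rho\nabla v\|,\qquad\|\rho^{-1}\operatorname{div}E\|\le k\varepsilon. \tag{5.3}$$
*Consequently*
$$\|\nabla E\|+\|r\|\le k\varepsilon\ell,\qquad\|E(\cdot,0^\pm)-\varepsilon g^\pm\|_{L^2(\Gamma_0)}\le k\varepsilon^{3/2}\ell. \tag{5.4}$$

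*Proof.* In $\Omega_*$ we have
$$\sigma_{u_b,p_b}=\sum_i\big(\phi_iT_i^\varepsilon+\varepsilon\widetilde W_i^\varepsilon\otimes\nabla\phi_i\big),\qquad\operatorname{div}E=-\varepsilon\sum_i\widetilde W_i^\varepsilon\cdot\nabla\phi_i .$$
The bound on $\operatorname{div}E$ follows from Lemma 5.1.

Since $\phi_iv\in H^1_0(\Omega_\varepsilon)^2$, we may use it as a test field in (5.2). Subtracting from (5.1), and using $\phi_1j_1+\phi_2j_2=\zeta j$, we get
$$\mathcal A(E,r;v)=\int_{\Gamma_0}(1-\zeta)\,j\cdot v+\sum_i\int_{\Omega_*}\Big(T_i^\varepsilon:(v\otimes\nabla\phi_i)-\varepsilon(\widetilde W_i^\varepsilon\otimes\nabla\phi_i):\nabla v\Big).$$
By (2.1) and Lemma 5.1, the right side is bounded by
$$k\big(\varepsilon^{1/2}\|v\|_{L^2(\Gamma_0)}+\|\rho v\|+\varepsilon\|\rho\nabla v\|\big).$$
Lemma 4.1(b) now gives (5.3).

Next, $\hat u=E-h$ and $\|\nabla h\|\le k\varepsilon\ell$. So (5.3) implies $|\mathcal A(\hat u,r;v)|\le k\varepsilon\ell\|\nabla v\|$ and $\|\operatorname{div}\hat u\|\le k\varepsilon\ell$. Proposition 4.3 yields
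$$\|\nabla\hat u\|+\|r\|\le k\varepsilon\ell, \tag{5.5}$$
and hence the first bound in (5.4). On $\Gamma_0$ we have
$$E(\cdot,0^\pm)-\varepsilon g^\pm=\hat u-\varepsilon(1-\zeta)g^\pm .$$
The second bound follows from (5.5), Lemma 4.1(b) and (2.1). ∎

#### 5.1.4. Very weak estimates

Take $(F,G)$ with $\|F\|+\|\nabla G\|\le1$, and let $(w,q)$ solve (4.2). By Lemma 4.4, Lemma 4.1(a) and (c), and the trace theorem,
$$\|\rho\nabla w\|+\|\nabla(\theta w)\|+\|\rho q\|\le k\varepsilon^{1/2},\qquad\|\sigma_{w,q}(\cdot,0^\pm)\|_{L^2(\Gamma_0)}\le k. \tag{5.6}$$
Subtract $\varepsilon$ times (4.4) from (4.3), and split $w=(1-\theta)w+\theta w$:
$$\begin{aligned}\int_\Omega F\cdot(E-\varepsilon u_1)-\langle r-\varepsilon p_1,G\rangle={}&\mathcal A(E,r;(1-\theta)w)-\int_{\Omega_*}q\operatorname{div}E\\&+\mathcal A(E,r;\theta w)+\int_{\Gamma_0}[\sigma_{w,q}e_2\cdot(E-\varepsilon g)].\end{aligned}$$
Since $(1-\theta)w\in V_\varepsilon$, the first two terms on the right are at most $k\varepsilon^{3/2}$ in absolute value, by (5.3) and (5.6). The last two are at most $k\varepsilon^{3/2}\ell$, by (5.4), (5.6) and the Cauchy–Schwarz inequality. Taking the supremum over $(F,G)$ gives
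$$\|E-\varepsilon u_1\|+\|r-\varepsilon p_1\|_{H^{-1}(\Omega_*)}\le k\varepsilon^{3/2}\ell .$$

It remains to discard the boundary layer. Lemma 5.1 gives $\|u_b\|\le k\varepsilon^{3/2}$. Together with Lemma 4.1(b), it also gives, for $G\in H^1_0(\Omega_*)$,
$$\Big|\int_\Omega p_b\,G\Big|\le\|\rho^{-1}p_b\|\,\|\rho G\|\le k\varepsilon^{3/2}\|\nabla G\| .$$
Since $u_\varepsilon-u_0=E+u_b$ and $p_\varepsilon-p_0=r+p_b$, Theorem 3.2 is proved. ∎

### 5.2. The case of an aneurysmal sac

The outlet of $\Omega_2$ was needed only to remove the mean of $G$ in (4.1). So Lemma 4.2 still holds when $\int_{\Omega_2}G=0$. The estimate of Proposition 4.3 then holds for pressures of zero mean on $\Omega_2$, with $V_\varepsilon$ replaced by
$$V_\varepsilon^\flat=\Big\{v\in V_\varepsilon:\ \int_{\Omega_2}\operatorname{div}v=0\Big\}.$$
Fix $z_0\in C_c^\infty(\Omega)^2$ with $\int_{\Gamma_0}z_0\cdot e_2=1$, and set $z=(1-\theta)z_0$. Then
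$$z\in V_\varepsilon,\qquad\int_{\Omega_2}\operatorname{div}z=1,\qquad\|\nabla z\|\le k\varepsilon^{-1/2}.$$
In particular $\operatorname{div}:V_\varepsilon\to L^2(\Omega_\varepsilon)$ is still onto, so (3.2) has a unique solution.

The proof of (5.3) is unchanged. Since $\int_{\Gamma_0}c=0$, we have
$$m:=\int_{\Omega_2}\operatorname{div}\hat u=\int_{\Omega_2}\operatorname{div}E+\varepsilon\int_{\Gamma_0}(\zeta-1)c .$$
By (5.3), $\|\rho\|\le\varepsilon^{1/2}$ and (2.1), this gives $|m|\le k\varepsilon^{3/2}$. Hence $\|\nabla(mz)\|\le k\varepsilon$.

Let $\bar r$ be the mean of $r$ on $\Omega_2$. Subtracting $\bar r\,\mathbb 1_{\Omega_2}$ from $r$ does not affect tests against $V_\varepsilon^\flat$. Apply the modified Proposition 4.3 to $(\hat u-mz,\ r-\bar r\,\mathbb 1_{\Omega_2})$. We obtain (5.5) and (5.4), with $r-\bar r\,\mathbb 1_{\Omega_2}$ in place of $r$.

In §4.2, take $G$ and $q$ of zero mean on $\Omega_2$, where (KO) now applies without reflection. Then (4.4) defines $p_1$ modulo constants on $\Omega_2$. The argument of §5.1.4 applies unchanged, because it uses the $L^2$ bound on $r$ only on the support of $\theta$, which lies in $\overline{\Omega_1}$. The supremum over these $G$ is the $H^{-1}$ norm modulo constants on $\Omega_2$. This proves Theorem 3.4. ∎

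## Appendix A. Periodic boundary layers: proof of Proposition 3.1

The argument is standard; compare [8, 13].

*Existence.* Let $\nabla^\perp=(-\partial_2,\partial_1)$, and take $\psi\in C_c^\infty(\mathcal J)$ equal to $1$ near $\mathcal J_s$. The field
$$W_*=-\gamma e_2+\nabla^\perp\big(\psi\,(\tfrac\alpha2y_2^2+\gamma y_1)\big)$$
is divergence free. It equals $-\alpha y_2e_1$ on $\mathcal J_s$ and $-\gamma e_2$ outside $\mathcal J$.

Let $H$ be the space of divergence free fields $v$ on $\mathbb T\times\mathbb R$ with $\nabla v\in L^2$, $v=0$ on $\mathcal J_s$ and $\int_\Sigma v\cdot e_2=0$. By Poincaré's inequality on bounded sets, $H$ is a Hilbert space for the Dirichlet norm, and the trace on $\Sigma$ is continuous. Lax–Milgram gives $W\in W_*+H$ such that
$$\int_Z\nabla W:\nabla v=\mu\int_\Sigma v\cdot e_1\qquad\forall v\in H .$$
The space $H$ contains all compactly supported divergence free fields on $Z$. Hence (B), applied on truncations of $Z$, provides the pressure $\Pi\in L^2_{\rm loc}(\overline Z)$.

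*Decay.* Consider any solution with $\nabla W\in L^2$. In each of the half-cylinders $y_2>1$ and $y_2<0$, let $s$ be the distance to its boundary, and expand in Fourier series in $y_1$. There $\Delta^2W=0$ and $\nabla\Pi=\Delta W$.

Finite energy forces the zero modes of $W$ and $\Pi$ to be constants, which we call $W^\pm$ and $\Pi^\pm$. It also forces the $n$-th modes of $W$, $\nabla W$ and $\Pi$, for $n\neq0$, to have the form
$$\varphi(s)=(A+Bs)e^{-2\pi|n|s}.$$
By scaling and the equivalence of norms in finite dimension, there is an absolute constant $C$ such that
$$\int_0^\infty e^{2|n|s}|\varphi|^2\,ds\le C\int_0^{1/|n|}|\varphi|^2\,ds .$$
Summing over $n\ne0$ with Parseval's identity gives (3.4). For the solution constructed above, the flux through every horizontal section is $-\gamma$. Hence $W^\pm\cdot e_2=-\gamma$.

*Energy identity and uniqueness.* If $\alpha=\mu=0$, multiply the equation by $W$, integrate over $Z\cap\{|y_2|<L\}$, and let $L\to\infty$. This gives $\int_Z|\nabla W|^2=\gamma(\Pi^+-\Pi^-)$. Applied to the difference of two solutions, the identity gives uniqueness. ∎

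## Appendix B. The coupling terms cannot be omitted

**Proposition B.1.** *There is a smooth obstacle with $\lambda^-\neq0$. For this obstacle, and for $p_{\rm in}=p_{{\rm out},1}\ne p_{{\rm out},2}$, setting $\lambda^\pm=\kappa=0$ in (3.5) produces a velocity error of exact order $\varepsilon$.*

*Proof.* We use a boundary variation of Hadamard type; compare [15]. Let $K$ be the disk of radius $1/4$ centred in $\mathcal J$. Let $\nu$ be its outer normal, and let $(\Upsilon,\varpi)$ and $(\chi,\eta)$ be its correctors. By symmetry, $\varpi^+=\varpi^-$.

For a smooth $\varphi\ge0$ on $\partial K$ and small $s>0$, let $K_s\supset K$ be the obstacle bounded by $\{y+s\varphi(y)\nu(y):y\in\partial K\}$. Let $\nu_s$, $(\chi_s,\eta_s)$ and $\lambda_s^-$ be the corresponding objects. By Appendix A, $\lambda_s^-=\int_\Sigma\chi_s\cdot e_1$. Test the equation of $\Upsilon$ with $\chi_s$, and that of $\chi_s$ with $\Upsilon$. This gives
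$$\lambda_s^-=\int\nabla\Upsilon:\nabla\chi_s=-\int_{\partial K_s}\sigma_{\chi_s,\eta_s}\nu_s\cdot\Upsilon .$$
On $\partial K_s$ we have $\Upsilon=s\varphi\,\partial_\nu\Upsilon+O(s^2)$. With the normalization $\eta_s^+=\eta^+$, the boundary stress converges uniformly as $s\to0$, by elliptic estimates on these smoothly varying domains. On $\partial K$, the no-slip and divergence conditions give $\partial_\nu\Upsilon=\omega_\Upsilon\tau$ and $\partial_\nu\chi=\omega_\chi\tau$, where $\omega$ denotes vorticity. Therefore
$$\lambda_s^-=-s\int_{\partial K}\varphi\,\omega_\chi\,\omega_\Upsilon+o(s).$$

The functions $\omega_\chi$ and $\omega_\Upsilon+\mathbb 1_{\{y_2<0\}}$ are bounded and harmonic in $Z$, with exponentially decaying gradients. If either vanished on all of $\partial K$, Green's formula would make it identically zero. The second cannot be zero, since it tends to $1$ as $y_2\to-\infty$. Nor can the first, since $\omega_\chi\equiv0$ gives $\nabla\eta=\Delta\chi=0$, contrary to $R>0$.

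Both vorticities are real analytic on $\partial K$. Indeed, the local stream functions are biharmonic with zero Dirichlet data on a circle, so they are analytic up to it [14]. Hence $\omega_\chi\omega_\Upsilon$ has a strict sign on some arc. Choosing $\varphi\not\equiv0$ supported in that arc gives $\lambda_s^-\ne0$ for small $s$.

For the stated pressures, $a=0$ and $c$ is a nonzero constant. Omitting the coupling terms therefore changes $g^-\cdot e_1$. For $\psi\in C_c^\infty(\Omega)$, insert in (4.4)
$$w=\mathbb 1_{\Omega_2}\nabla^\perp(x_2^2\psi),\qquad q=G=0,\qquad F=-\Delta w\ \text{ in }\Omega_* .$$
This gives $\int_\Omega F\cdot u_1=2\int_{\Gamma_0}\psi\,g^-\cdot e_1$. So the omission changes $u_1$ by a nonzero field independent of $\varepsilon$. The conclusion follows from Theorem 3.2. ∎
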